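\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\rank}{\mathsf{rank}}
\newcommand{\reg}{\mathcal O}
\newcommand{\IP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Stability of Normal Bundles of Linearly Normal Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g\ge 2$ and gonality $k$, embedded by an arbitrary complete linear system of degree $d$. We show that the normal bundle is semi-stable if $d\ge 4g+2k-3$, hence in particular if $d\ge 5g$. It is stable in all of these degrees, with the possible exception of $d=5g+1$. For hyperelliptic curves, the bound is sharp.
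\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$. Every line bundle $L$ of degree $d\ge 2g+1$ embeds $C$ into $\IP^{d-g}$, and the normal bundle $N_L$ of this embedding is a vector bundle of rank $d-g-1$. It controls the deformations of the embedded curve, and the cohomology of its twists governs interpolation problems and Gaussian maps. Its stability has mostly been investigated for general curves, by means of degeneration; see \cite{CLV} for a survey.

Ein and Lazarsfeld \cite{EL} proved that $N_L$ is semi-stable if $g=1$. They conjectured that, in every genus, this holds for \emph{all} $C$ and \emph{all} $L$ as soon as $d$ is large compared to $g$. This raises the question of how large $d$ has to be. Ein and Niu \cite[Thm.\ 1.2 and Cor.\ 1.4]{EN} showed that $N_L$ satisfies interpolation for $d\ge 5g+1$, and deduced semi-stability in the single degree $d=5g+1$, where the slope is an integer. This made $5g+1$ the natural candidate for an effective bound. Recently, Du and Sun \cite{DS} proved the conjecture of Ein and Lazarsfeld with a quadratic bound: for $g\ge2$, the bundle $N_L$ is stable if $d\ge 16g^2+5g+1$. They also obtained stability for those $d>5g+1$ for which $4g$ divides $d-g-1$, and for all $d>5g+1$ if $g=2$. For $g\ge 3$, the full range $d>5g+1$ is left open in \textit{loc.\ cit.} On the other hand, Liu \cite[Thm.\ 2.1]{Liu} showed that, for a general line bundle $L$ on a hyperelliptic curve, $N_L$ is semi-stable precisely if $d\ge 4g+1$.

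In this paper, we settle the whole range $d>5g+1$ in every genus $g\ge 2$. We also show that stability persists below $5g+1$, down to a bound which depends on the gonality.

\begin{theorem}\label{thm:main}
Let $C$ be a smooth projective curve of genus $g\ge 2$ and gonality $k$, and let $L$ be a line bundle of degree $d$ on $C$.
\begin{enumerate}
\item\label{maini} If $d\ge 5g+2$, then $N_L$ is stable.
\item\label{mainii} If $4g+2k-3\le d\le 5g$, then $N_L$ is stable.
\item\label{mainiii} Let $A$ be a line bundle of degree $k$ with $h^0(A)=2$. If $4g+k\le d\le 5g$ and $\Ho^1(L\otimes\omega_C^{-1}\otimes A^{-2})=0$, then $N_L$ is stable. The vanishing holds for a general $L$ of each of these degrees.
\end{enumerate}
\end{theorem}

Our proof also recovers the semi-stability for $d=5g+1$ due to Ein and Niu. Every curve satisfies $2k\le g+3$; see \cite[Ch.\ V]{ACGH}. So we have the following consequence, in which the gonality no longer appears:

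\emph{The normal bundle of every smooth linearly normal curve of genus $g\ge 2$ and degree $d\ge 5g$ is semi-stable. If $d\neq 5g+1$, it is stable.}

For example, if $g\ge 8$, the $\ell$-canonical embedding of every curve has stable normal bundle for all $\ell\ge 3$, and this fails for $\ell=2$. Stability for $\ell\gg 0$ was asked about in \cite[Problem 5.19]{CLV}, and proved in \cite[Cor.\ 1.2]{DS} for $\ell$ larger than about $8g$.

The main ingredient of the proof is an estimate for the number of conditions that the ramification divisor of a general pencil of degree $g+1$ imposes on an arbitrary linear system; see Proposition \ref{prop:key}. We obtain it by comparing the projections of a plane model of $C$ from $g+2$ collinear points. It gives stability for $5g+2\le d\le 9g$, and the larger degrees follow by induction. For $d\le 5g$, we use a plane model with a cusp of high multiplicity instead.

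In Section \ref{subsec:normal}, we describe the normal bundle on $C\times C$ and rephrase its stability as a lower bound for the \emph{defect} of subsheaves. Sections \ref{subsec:ev} and \ref{subsec:pencils} relate the defect to evaluation maps. In Section \ref{subsec:nets}, we study ramification divisors of projections of a plane curve, and in Section \ref{subsec:key} we derive the estimate mentioned above. The proof of Theorem \ref{thm:main} occupies Section \ref{sec:proof}, where the degrees $d\ge 5g+1$ and $d\le 5g$ are dealt with separately. In Section \ref{sec:sharp}, we see that the bound is optimal for hyperelliptic curves, and we list the cases that remain open.

\subsection*{Conventions}
We work over the complex numbers. Throughout, $C$ is a smooth projective curve of genus $g\ge 2$ with canonical bundle $\omega$. We write $\pr_1,\pr_2\colon C\times C\to C$ for the projections and $\Delta$ for the diagonal. If $M$ is a line bundle, $W\subset \Ho^0(M)$ a subspace, and $D$ an effective divisor, we set $W(-D):=W\cap \Ho^0(M(-D))$.

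\section{Preliminaries}

\subsection{The normal bundle and the defect of its subsheaves}\label{subsec:normal}

For a line bundle $L$ on $C$, let $P^1(L)$ be its bundle of first order principal parts, and set
\[
R_L:=\pr_{2*}\bigl(\pr_1^*L(-2\Delta)\bigr)=\ker\bigl(\Ho^0(L)\otimes\reg_C\to P^1(L)\bigr)\,.
\]
Given a second line bundle $B$, we can compute the sections of $(L\boxtimes B)(-2\Delta)$ using either projection. This gives the symmetry
\begin{align}\label{eq:sym}
\Ho^0(R_L\otimes B)\cong \Ho^0(L\otimes R_B)\,,
\end{align}
which is also the basis of \cite{EN} and \cite[Sect.\ 6]{DS}.

From now on, let $d=\deg L\ge 2g+1$. Then $R_L\cong N_L^\vee\otimes L$, so $N_L$ is (semi-)stable if and only if $R_L$ is. The fibre of $R_L$ over $t\in C$ is $\Ho^0(L(-2t))$. As $\det P^1(L)\cong\omega\otimes L^2$, we have
\[
n:=\rank R_L=d-g-1\quad,\quad \deg R_L=-2n-4g\,.
\]
We define the \textit{defect} of a vector bundle $F$ on $C$ by
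\[
\kappa(F):=-\deg F-2\rank F\,.
\]
It is additive in short exact sequences, and $\kappa(R_L)=4g$. Hence, $N_L$ is stable if and only if
\begin{align}\label{eq:goal}
\kappa(F)>\frac{4gs}{n}\qquad\text{for every subsheaf $F\subset R_L$ of rank $s$ with $0<s<n$.}
\end{align}
It is semi-stable if and only if the weak form of this inequality holds. Note that the weak form is automatic for $s=0$ and $s=n$.

\subsection{Evaluation at general points}\label{subsec:ev}

The following standard fact relies on the characteristic being zero.

\begin{lemma}\label{lem:general}
Let $M$ be a line bundle, $W\subset \Ho^0(M)$ a subspace, and $a_1,\dots,a_j$ non-negative integers. For general points $x_1,\dots,x_j\in C$, the divisor $D=\sum a_ix_i$ satisfies
\[
\dim W(-D)=\max\{\dim W-\deg D,0\}\,.
\]
\end{lemma}
\begin{proof}
At a general point, the vanishing orders of a non-zero $W$ are $0,1,\dots,\dim W-1$, because the Wronskian of a basis is non-zero. This is the case $j=1$. The assertion follows by induction on $j$.
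\end{proof}

For an effective divisor $D$ on $C$, restriction to $D\times C$ gives the \textit{evaluation map}
\[
\ev_D\colon R_L\to E_D:=\pr_{2*}\bigl(\pr_1^*L(-2\Delta)|_{D\times C}\bigr)
\]
with kernel $R_{L(-D)}$. The bundle $E_D$ has rank $\deg D$ and is an iterated extension of the line bundles $\reg_C(-2x)$ for $x\in D$. If $D$ is reduced, it is their direct sum.

Let $F\subset R_L$ be a subsheaf of rank $s$. For general $t\in C$, its fibre is an $s$-dimensional subspace $F_t\subset \Ho^0(L(-2t))$. For such a $t$ and every $D$, we have
\begin{align}\label{eq:rank}
\rank \ev_D(F)\ge s-\dim F_t(-D)\,.
\end{align}
In particular, $\rank\ev_D(F)=\min\{s,\deg D\}$ if $D$ is general in the sense of Lemma \ref{lem:general}.

\begin{lemma}\label{lem:two}
Every non-zero subsheaf $F\subset R_L$ satisfies $\kappa(F)\ge 2$.
\end{lemma}
\begin{proof}
Let $s=\rank F$. For general $x_1,\dots,x_s\in C$, the map $F\to\bigoplus_i\reg_C(-2x_i)$ is injective. We fix $x_2,\dots,x_s$ and set $G=(\det F)^{-1}(-2x_2-\dots-2x_s)$. Taking determinants, we see that $G(-2x_1)$ is effective for general $x_1$. So $h^0(G)\ge 3$ by Lemma \ref{lem:general}. Since $g\ge 2$, this implies $\kappa(F)+2=\deg G\ge 4$.
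\end{proof}

\subsection{Ramification divisors of pencils}\label{subsec:pencils}

For two sections $a,b$ of a line bundle $V$, we write $w(a,b)=a\,db-b\,da\in \Ho^0(\omega\otimes V^2)$ for their Wronskian. If $h^0(V)=2$, we denote by $T_V$ the divisor of the Wronskian of a basis. A point $p$ lies in $T_V$ if and only if $V(-2p)$ is effective. If $\deg V=g+1$, then $\deg T_V=4g$.

\begin{lemma}\label{lem:pencil}
Let $S\subset C$ be a finite set, and let $M$ be a line bundle with $\chi(M)\ge 4g$. For general $V\in\Pic^{g+1}(C)$, we have $h^0(V)=2$, the divisor $T_V$ is reduced and disjoint from $S$, and $h^0(M(-T_V))=\chi(M)-4g$.
\end{lemma}
\begin{proof}
This is a dimension count; compare \cite[Lem.\ 6.1]{DS}. We exclude those $V$ for which $\omega\otimes V^{-1}(p)$ or $V(-3p)$ is effective for some $p\in C$, and those for which $V(-2p)$ is effective for some $p\in S$. These line bundles have degrees $g-2$, $g-2$, and $g-1$, respectively, so the excluded locus has dimension at most $g-1$. Every remaining $V$ is a base point free pencil with simple ramification away from $S$. The last assertion holds because $V\mapsto M\otimes\omega^{-1}\otimes V^{-2}$ is a surjective map between components of $\Pic(C)$.
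\end{proof}

\begin{lemma}\label{lem:defect}
Let $V\in\Pic^{g+1}(C)$ satisfy $h^0(V)=2$, and let $T_V$ be reduced. Then every subsheaf $F\subset R_L$ satisfies $\kappa(F)\ge\rank\ev_{T_V}(F)$.
\end{lemma}
\begin{proof}
We have $R_V=0$. By \eqref{eq:sym}, this gives $\Ho^0(F\otimes V)=0$, hence
\[
\dim\Hom(F,\omega\otimes V^{-1})=h^1(F\otimes V)=-\chi(F\otimes V)=\kappa(F)\,.
\]
For $p\in T_V$, we have $h^1(V(-2p))=h^0(V(-2p))>0$. So there is a non-zero morphism $\eta_p\colon\reg_C(-2p)\to\omega\otimes V^{-1}$. Let $c=\rank\ev_{T_V}(F)$, and choose $p_1,\dots,p_c\in T_V$ such that $F\to\bigoplus_i\reg_C(-2p_i)$ is generically surjective. Then the $c$ morphisms $\eta_{p_i}\circ\ev_{p_i}\colon F\to\omega\otimes V^{-1}$ are linearly independent.
\end{proof}

\subsection{Projections of a plane model}\label{subsec:nets}

In this subsection and the next, $M$ is a line bundle with $\chi(M)=4g+m$ for some $m\ge 1$. In particular, $\Ho^1(M)=0$. For $B\in\Pic^{g+2}(C)$, we set $M':=M\otimes\omega^{-1}\otimes B^{-2}$, which has degree $m+g-3$. A general $B$ has the properties
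\begin{gather}
\Ho^1(B(-2x))=0\quad\text{and}\quad \Ho^1(M'(2x))=0\quad\text{for all $x\in C$}\,,\label{eq:B1}\\
\Ho^0(M')=0\quad\text{or}\quad\Ho^1(M')=0\,.\label{eq:B2}
\end{gather}
Indeed, $M'$ is general if $B$ is, and the Serre duals of the line bundles in \eqref{eq:B1} have degree at most $g-2$, so we can count dimensions as in Lemma \ref{lem:pencil}. We fix such a $B$. It has $h^0(B)=3$ and defines an unramified morphism $C\to\IP^2$. For every $t\in C$, we have $h^0(B(-t))=2$, and we abbreviate $T_t:=T_{B(-t)}$. The Wronskian of a basis of the subspace $\Ho^0(B(-t))\subset\Ho^0(B)$ is a section $w_t\in\Ho^0(\omega\otimes B^2)$ with divisor $T_t+2t$. We consider the subspaces
\[
K'_t:=\Ho^0(M(-T_t-2t))=w_t\cdot\Ho^0(M')\quad\subset\quad K_t:=\Ho^0(M(-T_t))=w_t\cdot \Ho^0(M'(2t))
\]
of $\Ho^0(M)$. By \eqref{eq:B1}, we have $\dim K_t=m$ for all $t$.

The $K_t$ form a vector bundle, as follows. For a basis $b_0,b_1,b_2$ of $\Ho^0(B)$, the section
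\[
w(b_1,b_2)\boxtimes b_0+w(b_2,b_0)\boxtimes b_1+w(b_0,b_1)\boxtimes b_2
\]
of $(\omega\otimes B^2)\boxtimes B$ is given at $(x,t)$ by the determinant with rows $(b_i(x))_i$, $(b_i'(x))_i$, $(b_i(t))_i$. It vanishes doubly along $\Delta$, and it does not vanish identically on any fibre of $\pr_1$ or $\pr_2$. We write its divisor as $\cD+2\Delta$. The restriction of $\cD$ to $C\times t$ is $T_t$, and
\begin{align}\label{eq:D}
\pr_1^*M(-\cD)\cong (M'\boxtimes B^{-1})(2\Delta)\,.
\end{align}
By \eqref{eq:B1} and base change,
\[
\cK:=\pr_{2*}\bigl(\pr_1^*M(-\cD)\bigr)\subset \Ho^0(M)\otimes\reg_C
\]
is a subbundle with fibres $K_t$.

\begin{lemma}\label{lem:span}
The inclusion of $\cK$ induces an isomorphism
\[
\Ho^1(\cK\otimes\omega)\xrightarrow{\ \sim\ }\Ho^0(M)\otimes\Ho^1(\omega)=\Ho^0(M)\,.
\]
Furthermore, for every dense open subset $C^\circ\subset C$, the $K_t$ with $t\in C^\circ$ span $\Ho^0(M)$.
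\end{lemma}
\begin{proof}
Set $\cG=(M\boxtimes\omega)(-\cD)$. The functor $R^1\pr_{2*}$ vanishes on $\cG$ and on $M\boxtimes\omega$. So the map in question is $\Ho^1(\cG)\to\Ho^1(M\boxtimes\omega)$, and we compute it using $\pr_1$. By \eqref{eq:D}, the restriction of $\cG$ to $x\times C$ is $\omega\otimes B^{-1}(2x)$, which has $h^0=0$ and $h^1=1$ by \eqref{eq:B1}. Hence, $\pr_{1*}\cG=0$, and $R^1\pr_{1*}\cG$ is a line bundle. The morphism
\[
R^1\pr_{1*}\cG\to R^1\pr_{1*}(M\boxtimes\omega)=M
\]
is surjective because $\cD$ is finite over the first factor. So it is an isomorphism. Since $\Ho^1(M)=0$, the first assertion follows from the Leray spectral sequence.

If a subspace $Y\subset\Ho^0(M)$ contains $K_t$ for all $t\in C^\circ$, then $\cK\subset Y\otimes\reg_C$. The above isomorphism then factors through $Y$, which shows that $Y=\Ho^0(M)$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $b\in\Ho^0(B)$ have $g+2$ distinct zeros $t_0,\dots,t_{g+1}$, and assume that $t_0$ and $t_1$ have distinct images in $\IP^2$.
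\begin{enumerate}
\item\label{linei} For every $i$, we have $K'_{t_i}\subset K'_{t_0}+K'_{t_1}$.
\item\label{lineii} For every $t\in C$, we have $K'_t\subset K_{t_0}+\dots+K_{t_{g+1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We extend $b$ to a basis $b,b_1,b_2$ of $\Ho^0(B)$, trivialise $B$ near each $t_i$, and set $\beta_{ji}=b_j(t_i)$. The sections $b$ and $\beta_{1i}b_2-\beta_{2i}b_1$ form a basis of $\Ho^0(B(-t_i))$, so we can take
\[
w_{t_i}=\beta_{1i}\,w(b,b_2)-\beta_{2i}\,w(b,b_1)\,.
\]
The vectors $(\beta_{1i},\beta_{2i})$ for $i=0,1$ are linearly independent by assumption. Thus, $w(b,b_1)$ and $w(b,b_2)$, and with them all the $w_{t_i}$, are linear combinations of $w_{t_0}$ and $w_{t_1}$. This gives \ref{linei}.

Every $w_t$ is a linear combination of $w(b,b_1)$, $w(b,b_2)$, and $w(b_1,b_2)$. For \ref{lineii}, it therefore remains to show that $w(b_1,b_2)\sigma\in\sum_iK_{t_i}$ for every $\sigma\in\Ho^0(M')$. By \eqref{eq:B2}, we may assume that $\Ho^1(M')=0$. Then there is a $\sigma_i\in\Ho^0(M'(t_i))$ which has, in the chosen trivialisation of $B$, the same polar part at $t_i$ as $\sigma/b$. For $j=1,2$, the rational section
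\[
\rho_j:=\frac{b_j\sigma}{b}-\sum_i\beta_{ji}\sigma_i
\]
of $M'$ has no poles. The identity $b\,w(b_1,b_2)=b_1\,w(b,b_2)-b_2\,w(b,b_1)$ now gives
\[
w(b_1,b_2)\sigma=\sum_i w_{t_i}\sigma_i+w(b,b_2)\rho_1-w(b,b_1)\rho_2\,.
\]
We have $w_{t_i}\sigma_i\in K_{t_i}$, and the last two terms lie in $K'_{t_0}+K'_{t_1}$.
\end{proof}

\subsection{Conditions imposed by a general ramification divisor}\label{subsec:key}

Up to a twist, $\cK$ is the pull-back of a Picard bundle along a map from $C$ to its Jacobian. Restricting Picard bundles to such curves, placed in general position with respect to a given subsheaf, is an idea from the stability proofs of Kempf \cite{Kempf} and of Ein and Lazarsfeld \cite{EL}. Combined with Lemma \ref{lem:line}, it gives the following estimate.

\begin{prop}\label{prop:key}
Let $M$ be a line bundle with $\chi(M)=4g+m$, where $m\ge 1$, and let $W\subset\Ho^0(M)$ be a subspace of dimension $s$. Let $u$ be the dimension of $W(-T_V)$ for general $V\in\Pic^{g+1}(C)$.
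\begin{enumerate}
\item\label{keyi} If $u\ge\min\{m,2\}$, then $4g+m-s\le 2(m-u)$.
\item\label{keyii} If $u\ge 1$, then $s\ge 3g+2-m$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the set of pairs $(V,t)\in\Pic^{g+1}(C)\times C$ with $h^0(V)=2$ and
\[
\dim W(-T_V-at)=\max\{u-a,0\}\qquad\text{for $a=0,1,2$.}
\]
These are the smallest values that the dimensions can take, so the set is open. It is non-empty by Lemma \ref{lem:general}, applied to $W(-T_V)\subset\Ho^0(M(-T_V))$. The map $(B,t)\mapsto(B(-t),t)$ is an isomorphism $\Pic^{g+2}(C)\times C\to\Pic^{g+1}(C)\times C$. Hence, we can choose $B$ as in Section \ref{subsec:nets}, together with a dense open subset $C^\circ\subset C$, such that
\begin{align}\label{eq:position}
\dim W(-T_t-at)=\max\{u-a,0\}\qquad\text{for $t\in C^\circ$ and $a=0,1,2$.}
\end{align}

Let $u\ge\min\{m,2\}$. For $t\in C^\circ$, the image of $W\cap K_t$ in $K_t/K'_t$ has dimension $\min\{u,2\}$ by \eqref{eq:position}, while $\dim K_t/K'_t\le\min\{m,2\}$. Therefore,
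\begin{align}\label{eq:lift}
K_t\subset W+K'_t\qquad\text{for all $t\in C^\circ$.}
\end{align}
A general $b\in\Ho^0(B)$ satisfies the assumptions of Lemma \ref{lem:line} for a suitable numbering of its zeros $t_0,\dots,t_{g+1}$, and all of these lie in $C^\circ$. We set
\[
Y:=W+K_{t_0}+K_{t_1}\,.
\]
By Lemma \ref{lem:line}\ref{linei} and \eqref{eq:lift}, the space $Y$ contains $K_{t_i}$ for every $i$. By Lemma \ref{lem:line}\ref{lineii}, it thus contains $K'_t$ for every $t\in C$. Using \eqref{eq:lift} once more, we get $K_t\subset Y$ for every $t\in C^\circ$. So $Y=\Ho^0(M)$ by Lemma \ref{lem:span}. The images of $K_{t_0}$ and $K_{t_1}$ in $\Ho^0(M)/W$ both have dimension $m-u$, which proves \ref{keyi}.

Now, let $u\ge 1$, and let $\cU$ be the kernel of $\cK\to(\Ho^0(M)/W)\otimes\reg_C$. Its fibre over $t\in C^\circ$ is $W(-T_t)$. By \eqref{eq:D}, restriction to the diagonal gives a morphism
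\[
\cK\to\Lambda:=M'\otimes B^{-1}\otimes\omega^{-2}\quad,\quad\deg\Lambda=m-4g-1\,.
\]
On the fibre over $t$, its kernel is $\Ho^0(M(-T_t-t))$. By \eqref{eq:position} with $a=1$, the morphism is non-zero on $\cU$. Hence, the composition
\[
\Ho^1(\cU\otimes\omega)\to\Ho^1(\cK\otimes\omega)\to\Ho^1(\Lambda\otimes\omega)
\]
is surjective. Since $\cU\subset W\otimes\reg_C$, the isomorphism of Lemma \ref{lem:span} takes the image of the first arrow into $W$. We get $s\ge h^1(\Lambda\otimes\omega)\ge\chi(\Lambda^{-1})=3g+2-m$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Set-up for degree at least $5g+1$}\label{subsec:setup}

Let $d\ge 5g+1$. We write $n=4g+m$, so that $m=d-5g-1\ge 0$. Let $F\subset R_L$ be a subsheaf of rank $s$ with $0<s<n$, and set $\kappa=\kappa(F)$. We fix a general point $t\in C$ and put
\[
M:=L(-2t)\quad,\quad W:=F_t\subset\Ho^0(M)\,.
\]
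Then $\chi(M)=4g+m$ and $\dim W=s$. Let $S\subset C$ be the finite set consisting of the base points of $W$ and the points $p$ with $h^0(\reg_C(2p))=2$. We choose a general $V\in\Pic^{g+1}(C)$, which in particular has the properties of Lemma \ref{lem:pencil}, and write
\[
T:=T_V\quad,\quad u:=\dim W(-T)\quad,\quad c:=\rank\ev_T(F)\,.
\]
Lemma \ref{lem:defect} and \eqref{eq:rank} give
\begin{align}\label{eq:basic}
\kappa\ge c\ge s-u\,.
\end{align}
If $m=0$, then $u=0$ by Lemma \ref{lem:pencil}, hence $\kappa\ge s=4gs/n$. So $N_L$ is semi-stable for $d=5g+1$, as was shown in \cite{EN}. In the next two subsections, we verify \eqref{eq:goal} for $m>0$, which proves part \ref{maini} of Theorem \ref{thm:main}.

\subsection{Proof of the main theorem for $5g+2\le d\le 9g$}\label{subsec:base}

Here, we have $0<m<4g$. It is enough to show that
\begin{align}\label{eq:enough}
\kappa m>4gu\,.
\end{align}
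Indeed, together with \eqref{eq:basic}, this gives $\kappa n=4g\kappa+\kappa m>4g(\kappa+u)\ge 4gs$.

For $u=0$, the inequality \eqref{eq:enough} follows from Lemma \ref{lem:two}. Next, let $u\ge\min\{m,2\}$. Proposition \ref{prop:key}\ref{keyi} gives $0<n-s\le 2(m-u)$. So $u<m$, and $\kappa\ge s-u\ge 4g-m+u$. Hence,
\[
\kappa m-4gu\ge(4g-m+u)m-4gu=(4g-m)(m-u)>0\,.
\]
There remains the case that $u=1$ and $m\ge 2$. If $m\le 3g-1$, Proposition \ref{prop:key}\ref{keyii} and \eqref{eq:basic} give
\[
\kappa m\ge(3g+1-m)m\ge 2(3g-1)>4g\,.
\]
If $m\ge 3g$, Lemma \ref{lem:two} gives $\kappa m\ge 6g>4g$.

\subsection{Proof of the main theorem for $d\ge 9g+1$}\label{subsec:induction}

Now, $m\ge 4g$, and we argue by induction on $d$. The line bundle $L(-T)$ has degree $d-4g\ge 5g+1$. By the previous two subsections and the induction hypothesis, the bundle $R_{L(-T)}$ of rank $m$ is semi-stable.

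If $c=4g$, then $\kappa\ge 4g>4gs/n$ by \eqref{eq:basic}. So let $c<4g$, and consider the exact sequence
\[
0\to F'\to F\xrightarrow{\ev_T}F''\to 0\qquad\text{with}\quad F'\subset R_{L(-T)}\quad,\quad F''\subset\bigoplus_{p\in T}\reg_C(-2p)\,.
\]
We claim that $\kappa(F'')>0$. Otherwise, $F''$ is a subobject of $\bigoplus_{p\in T}\reg_C(-2p)$ in the abelian category of semi-stable bundles of slope $-2$. The summands are simple objects, and they are pairwise non-isomorphic since $T\cap S=\emptyset$. So $F''$ is the sum of $c$ of the $4g$ summands, and $\ev_p(F)=0$ for some $p\in T$. This makes $p$ a base point of $W$, contradicting $T\cap S=\emptyset$.

The sheaf $F'$ has rank $s-c\ge s-\kappa$. By the claim and the semi-stability of $R_{L(-T)}$,
\[
\kappa>\kappa(F')\ge\frac{4g(s-c)}{m}\ge\frac{4g(s-\kappa)}{m}\,.
\]
This is equivalent to $\kappa n>4gs$, and the proof of part \ref{maini} is complete.

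\subsection{Proof of the main theorem for $d\le 5g$}\label{subsec:small}

Let $k$ be the gonality of $C$, and let $A$ be a line bundle of degree $k$ with $h^0(A)=2$. It is base point free. Parts \ref{mainii} and \ref{mainiii} of Theorem \ref{thm:main} will follow from another lower bound for the defect.

\begin{prop}\label{prop:cusp}
Let $d=5g+1-e$ with $1\le e\le g+1-k$, and let $\Ho^1(L\otimes\omega^{-1}\otimes A^{-2})=0$. Then every subsheaf $F\subset R_L$ of rank $s\ge 1$ satisfies
\[
\kappa(F)\ge s+\min\{s,e\}\,.
\]
\end{prop}
\begin{proof}
Let $x\in C$ be a general point, and let $Z$ be a sum of $g+1-k-e$ further general points. We set
\[
P:=(e+1)x+Z\quad,\quad B:=A(P)\,.
\]
Then $\deg P=g+2-k$ and $\deg B=g+2$, hence $\chi(F\otimes B)=s-\kappa(F)$. Thus, with $i:=\min\{s,e\}$, it suffices to prove that
\begin{align}\label{eq:cuspgoal}
\Ho^0(R_L\otimes B)=0\quad\text{and}\quad h^1(F\otimes B)\ge i\,.
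\end{align}

We first determine $R_B$. As $h^0(\omega\otimes A^{-1})=g+1-k$, Lemma \ref{lem:general} gives $\Ho^1(B(-y))=0$ for every point $y$ of $P$. So $h^0(B)=3$, and $B$ has no base point on $P$. Since $\Ho^0(A)\subset\Ho^0(B)$ and $P$ is disjoint from $T_A$, the vanishing orders of $\Ho^0(B)$ are $0,1,2$ at the points of $Z$, and $0,e+1,e+2$ at $x$. For $p\in T_A$, we have $h^0(A(-2p))=1$, hence $h^0(\omega\otimes A^{-1}(2p))=g+2-k$. Lemma \ref{lem:general} now gives $\Ho^1(B(-2p))=0$. Therefore, the morphism $\Ho^0(B)\otimes\reg_C\to P^1(B)$ is surjective at the points of $Z$ and of $T_A$. Outside of $P$ and $T_A$, already its restriction to $\Ho^0(A)\otimes\reg_C$ is surjective. At $x$, the smallest vanishing order of its $2\times2$ minors is $e$, so its cokernel has length $e$ there. Taking determinants, we get
\[
R_B\cong\omega^{-1}\otimes B^{-2}(ex)\cong\omega^{-1}\otimes A^{-2}\bigl(-(e+2)x-2Z\bigr)\,.
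\]
By our assumption on $L$,
\[
h^0(L\otimes\omega^{-1}\otimes A^{-2})=2g+4-2k-e=\deg\bigl((e+2)x+2Z\bigr)\,.
\]
So $\Ho^0(L\otimes R_B)=0$ by Lemma \ref{lem:general}. In view of \eqref{eq:sym}, this is the first half of \eqref{eq:cuspgoal}.

For the second half, we use the divisor $ix$. Since $x$ is general and $i\le s$, the map $\ev_{ix}\colon F\to E_{ix}$ is generically surjective; see Section \ref{subsec:ev}. As $\chi(E_{ix}\otimes B)=i$, we get
\[
h^1(F\otimes B)\ge h^1(E_{ix}\otimes B)=h^0(E_{ix}\otimes B)-i\,.
\]
After trivialising $L$ near $x$, the space $\Ho^0(E_{ix}\otimes B)$ consists of the sections of $\pr_2^*B$ on $ix\times C$ that lie in the ideal of $2\Delta$. This is a condition at the point $(x,x)$ only. Let $y_1$ and $y_2$ be the two pull-backs to $C\times C$ of a local coordinate centred at $x$. The binomial expansion of $\bigl(y_1+(y_2-y_1)\bigr)^{i+1}$ shows that $y_2^{i+1}$ lies in the ideal $\bigl(y_1^i,(y_2-y_1)^2\bigr)$. The sections in $\Ho^0(A)\subset\Ho^0(B)$ vanish at $x$ to order at least $e+1\ge i+1$. Hence, $\Ho^0(E_{ix}\otimes B)$ contains $\Ho^0(\reg_{ix})\otimes\Ho^0(A)$, which has dimension $2i$.
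\end{proof}

In the situation of part \ref{mainiii} of Theorem \ref{thm:main}, the proposition applies with $e=5g+1-d$. We have $n=4g-e>e$. For $0<s<n$, it follows that
\[
\kappa(F)\ge s+\min\{s,e\}>s+\frac{se}{n}=\frac{4gs}{n}\,.
\]
So $N_L$ is stable. Moreover, $L\otimes\omega^{-1}\otimes A^{-2}$ has degree at least $2g+2-k\ge g$, so its first cohomology vanishes for general $L$. This proves \ref{mainiii}.

In the situation of part \ref{mainii}, we have $\deg(L\otimes\omega^{-1}\otimes A^{-2})\ge 2g-1$, so the vanishing holds for every $L$. We also have $d\ge 4g+k$, unless $k=2$ and $d=4g+1$. So only this last case does not follow from \ref{mainiii}.

Let therefore $C$ be hyperelliptic with involution $\iota$, and let $d=4g+1$. Then $n=3g$, and we have to show that $\kappa(F)>4s/3$ for $0<s<3g$. For any $y\in C$, we have $F\subset R_L\subset R_{L(y)}$. Proposition \ref{prop:cusp}, applied to $L(y)$ with $e=g-1$, gives $\kappa(F)\ge s+\min\{s,g-1\}$. This suffices if $s<3g-3$.

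Finally, let $s\ge 3g-3$. The graph $\Gamma\subset C\times C$ of $\iota$ satisfies $\Gamma\cdot\Delta=2g+2$. So restriction to $\Gamma$ gives an exact sequence
\begin{align}\label{eq:hyper}
0\to\pr_{2*}\bigl(\pr_1^*L(-2\Delta-\Gamma)\bigr)\to R_L\to Q\,,
\end{align}
where $Q$ is a line bundle of degree $d-4g-4$, which is $-3$ in our case. Let $F'$ be the kernel of $F\to Q$, and let $s'$ be its rank. Then $s'\ge s-1\ge g$ and $\kappa(F)\ge\kappa(F')+s-s'$. We bound $\kappa(F')$ by the determinant argument familiar from the study of kernel bundles. For general points $x_1,\dots,x_{s'}$, restriction to the curves $x_j\times C$ embeds $F'$ into
\[
\bigoplus_j\reg_C(-2x_j-\iota x_j)\cong\bigoplus_jA^{-1}(-x_j)\,.
\]
Hence, $(\det F')^{-1}\otimes A^{-s'}(-x_1-\dots-x_{s'})$ is effective. Since $s'\ge g$, this is a general line bundle of degree $\kappa(F')-s'$, which forces $\kappa(F')-s'\ge g$. We conclude that $\kappa(F)\ge s+g>4s/3$. This finishes the proof of Theorem \ref{thm:main}.

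\section{The bound is sharp for hyperelliptic curves}\label{sec:sharp}

Let $C$ be hyperelliptic, and let $2g+1\le d\le 4g$. Then $N_L$ is not semi-stable for any $L$ of degree $d$. This is a consequence of \cite[Thm.\ 2.1]{Liu}, and it can be read off directly from \eqref{eq:hyper}. For general $t$, we have $\Ho^1(L(-2t-\iota t))=0$, so the morphism $R_L\to Q$ is non-zero. Its image is a line bundle of degree at most $d-4g-4=n-3g-3$. Since $2\le n\le 3g-1$, we have $n(3g+1-n)\ge 6g-2>4g$. Equivalently,
\[
n-3g-3<-2-\frac{4g}{n}=\frac{\deg R_L}{\rank R_L}\,,
\]
so the image is a destabilising quotient.

Together with Theorem \ref{thm:main} and Section \ref{subsec:setup}, this shows that, for an arbitrary line bundle $L$ of degree $d\ge 2g+1$ on a hyperelliptic curve, $N_L$ is semi-stable if and only if $d\ge 4g+1$. In particular, in genus two, semi-stability holds exactly for $d\ge 9$. We also get the statement on pluricanonical embeddings from the introduction. For $g\ge 8$ and $\ell\ge 3$, we have $\deg\omega^{\ell}\ge 6g-6\ge 5g+2$, while $\deg\omega^2=4g-4$ lies in the unstable range of the hyperelliptic curves.

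Let $d(g)$ be the smallest integer such that $N_L$ is semi-stable for all curves of genus $g$ and all line bundles of degree at least $d(g)$. We have shown that
\[
4g+1\le d(g)\le 4g+2\Bigl\lfloor\frac{g+3}{2}\Bigr\rfloor-3\le 5g\,.
\]
For $g\ge 3$, we do not determine the exact value, as we do not know whether a non-hyperelliptic curve can have an unstable normal bundle in some degree $d\ge 4g+1$. Our arguments also leave open whether $N_L$ is always stable, and not only semi-stable, in degree $5g+1$.

\end{document}
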